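# Populated Domain Walls in the Ground State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak and Wilczek argued, by comparing a few arrangements of holes in an inert antiferromagnet, that strong short-range repulsion should produce partially filled domain walls. We prove that such walls form spontaneously in a two-dimensional easy-axis $t$–$J$ model with short-range repulsion and frustrating exchange, when the hopping and the wall tension are small compared with the exchange. The ground state energy per hole is the minimum of the function they proposed, with an explicit error bound. In every ground state nearly all the holes lie on long, locally parallel antiphase walls, whose filling we determine. As the tension rises to $2t$ the electron filling falls continuously to $1/4$, and then locks at that value.

---

Neutron scattering from the lanthanum cuprates indicates that doped holes collect on lines across which the staggered magnetization reverses [1,2]. Over a range of doping these lines carry about $\nu=1/2$ holes per lattice spacing, so that their electron filling is $f=(1-\nu)/2=1/4$. The original Hartree–Fock calculations gave walls empty of electrons, $\nu=1$ [3].

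Nayak and Wilczek put forward $\nu=1/2$ as a "minimal domain wall" hypothesis [4], and then gave an energetic reason for walls to be populated [5]. They treated a wall as a chain of spinless fermions in an inert background, and found an energy per hole proportional to

$$
h(x)=\frac{r-\sin x}{x},\qquad 0<x\le\pi . \tag{1}
$$

Here $x=\pi\nu$, and $r$ is the cost of the wall relative to the hopping. Partially filled walls have since been found in many numerical studies of $t$–$J$ and Hubbard models [6–9]. They also appear in approximate analytic theories of the $t$–$J_z$ model [10,11], and have an analogue for spinless fermions [12]. Stripes have been established rigorously where the pattern is made of classical variables, as in long-range Ising and Falicov–Kimball models [13].

We know of no controlled derivation of populated walls in a doped antiferromagnet. The estimate in [5] has no error bound and does not single out $f=1/4$. It also needs the long-range Coulomb force to prevent walls from merging into the phase-separated state of [14]. The closest controlled work is that of Tchernyshyov and Pryadko [15], who showed that near the Ising limit a hole on a wall becomes a mobile kink, or holon. Their walls had to be supported by the boundary conditions, because their model prefers $\nu=1$. The importance of frustration for the stability of antiphase walls was emphasized in [16].

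We shall prove that, with enough frustrating exchange, populated walls appear by themselves. Frustration makes a straight wall cheap while other disturbances of the Néel order stay expensive, as near the multiphase points of competing Ising models [17]. The background is then rigid although the wall tension is comparable to $t$, which is the situation assumed in [5]. Our lower bound on the energy holds for every state, so isolated holes, pairs, patches, thick walls and closed loops are all included in the competition.

Take an $L\times L$ periodic square lattice with $N$ holes and no double occupancy, where $L\ge8$ and $N$ are even. Let $\langle ij\rangle_a$, for $a=1,2,3,4$, denote pairs of sites with separation $(1,0)$, $(1,1)$, $(2,0)$, $(2,2)$, or a rotation of these. With $\bar n_i=1-n_i$, the Hamiltonian is $H=T+H_\perp+H_z$, where

$$
\begin{aligned}
T&=-t\sum_{\langle ij\rangle_1,\,s}(c^\dagger_{is}c_{js}+{\rm h.c.}),\qquad
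H_\perp=\frac{J_\perp}{2}\sum_{\langle ij\rangle_1}(S_i^+S_j^-+{\rm h.c.}),\\
H_z&=\sum_{a=1}^4J_a\sum_{\langle ij\rangle_a}\Big(S^z_iS^z_j-\frac{n_in_j}{4}\Big)
+V\sum_{a=1}^2\sum_{\langle ij\rangle_a}\bar n_i\bar n_j .
\end{aligned}\tag{2}
$$

We take $t,J_2,J_3>0$, $J_4\ge0$ and $V\ge J_1$. The model has all the symmetries of the lattice. We let $L\to\infty$ with $N/L^2\to\delta>0$, and define

$$
\alpha=\tfrac12J_1-J_2-J_3-2J_4,\qquad
\Delta=\tfrac12\min(J_2,J_3),\qquad
\eta=\frac{96\,t}{\Delta}+\frac{12J_\perp^2}{\delta\,t\,\Delta}. \tag{3}
$$

These will be the wall tension, a lower bound on the cost of a defect, and the small parameter.

Put $r=\pi\alpha/2t$ in (1). Since $x^2h'(x)=\sin x-x\cos x-r$ is increasing, $h$ has a unique minimum, at a point $x_*$. For $r<\pi$ it solves $\sin x_*-x_*\cos x_*=r$, and $h(x_*)=-\cos x_*$. For $r\ge\pi$ it is $x_*=\pi$. Set

$$
\mu=2t\,h(x_*),\qquad \nu_*=\frac{x_*}{\pi+x_*},\qquad
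E_0=-J_1L^2+(2J_1-J_3-J_4)N . \tag{4}
$$

Thus $\nu_*=1/2$ whenever $\alpha\ge2t$.

Walls are defined precisely below, for every configuration of spins and holes. A wall $w$ has a length $\ell_w$ and carries $p_w$ holons. It either winds around the torus or is open, with two ends. Let $M$ be the number of open walls.

Our result is as follows. *Suppose that $0<\alpha\le\Delta/16$, $\eta\le1$ and $\delta<\nu_*/3$. Then, up to terms $o(N)$, the ground state energy $E$ obeys*

$$
-\eta\,tN\;\le\;E-E_0-\mu N\;\le\;0 . \tag{5}
$$

*Suppose also that either $r<\pi$ or $J_4\ge t$. Then in every ground state, again up to terms $o(N)$,*

$$
\Big\langle N-\sum_wp_w\Big\rangle+\langle M\rangle\le c\,\eta N, \tag{6}
$$

$$
\Big\langle\sum_w|p_w-\nu_*\ell_w|\Big\rangle\le c\,\eta^\gamma N . \tag{7}
$$

*Here $\gamma=\tfrac12,\tfrac13,1$ for $r<\pi$, $r=\pi$, $r>\pi$ respectively. The constant $c$ depends only on $r$, and can be taken the same for all $r\ge2\pi$.*

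So for small $\eta$ nearly all the holes are on walls, the walls are long, and their individual fillings are close to $\nu_*$. We shall also show that nearby walls are parallel, and compute the kinetic energy. For $J_\perp=0$ the errors per hole are uniform in the doping.

The proof starts by writing $H_z$ as a sum of nonnegative local terms, a standard device for classical lattice models [18]. Label a configuration by the staggered spins $\sigma_i=2(-1)^{i_1+i_2}S_i^z\in\{+1,-1,0\}$. Let $d_{ij}=1$ if $\sigma_i\sigma_j=-1$, and $d_{ij}=0$ otherwise. A nearest-neighbor bond with $d_{ij}=1$ is a *wall bond*. Write $F_a$ for the sum of $d_{ij}$ over $\langle ij\rangle_a$, so that $F\equiv F_1$ counts wall bonds.

For a plaquette $P$, and for three consecutive sites $i,j,k$ along an axis or a diagonal, put

$$
A_P=\sum_{\rm edges}d-\sum_{\rm diagonals}d,\qquad
B=d_{ij}+d_{jk}-d_{ik}+\bar n_j .
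$$

Counting how often each pair occurs gives

$$
\sum_PA_P=2F-F_2,\qquad \sum_{\rm axial}B=2F-F_3+2N,\qquad \sum_{\rm diagonal}B=2F_2-F_4+2N .
$$

The exchange term $S_i^zS_j^z-n_in_j/4$ equals $(d_{ij}-n_in_j)/2$ for $a=1$, and $-d_{ij}/2$ for $a>1$. Hence

$$
H_z=E_0+\alpha F+\sum_PW_P+\frac{J_3}{2}\sum_{\rm axial}B+\frac{J_4}{2}\sum_{\rm diagonal}B, \tag{8}
$$

where

$$
W_P=\big(\tfrac12J_2+J_4\big)A_P+\tfrac12\big(V-\tfrac12J_1\big)\sum_{\rm edges}\bar n\bar n+V\sum_{\rm diagonals}\bar n\bar n .
$$

Each $B$ is a nonnegative integer. It is positive for the pattern $(s,-s,s)$, $s=\pm1$. If the middle site is empty, it vanishes only when the outer sites have opposite signs.

If $P$ has at most one hole, then $A_P=0$ unless two of its wall bonds share a site, in which case $A_P\ge1$. If $P$ has a diagonal pair of holes, then $A_P\ge-1$. If it has just two adjacent holes, then $A_P\ge0$. Since $V\ge J_1$ and $J_1/4>J_2/2+J_4\ge\Delta$, both of these last cases give $W_P\ge\Delta$.

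Call the plaquettes and the axial triples *cells*. A cell is *sound* if its term in (8) vanishes. Otherwise it is a *defect*, and costs at least $\Delta$. Let $D$ be the number of defects. A hole-free plaquette has an even number of wall bonds, so there are just two kinds of sound plaquette:

- those with no hole, and either no wall bond or two opposite ones;
- those with one hole and at most one wall bond.

We can now identify the walls in an arbitrary configuration. Join wall bonds that are opposite edges of a sound plaquette, and call each maximal straight run a *strand*. A strand that does not close around the torus has two ends. Each end lies in a defective plaquette, or in a sound plaquette with one hole. In the second case we attach the end to that hole.

Call a hole sound if all the cells containing it are sound. Its eight neighbors are then occupied. Its north and south neighbors have opposite signs, and so do its east and west neighbors. Exactly two of its four plaquettes therefore contain a wall bond, and they are diagonally opposite. Thus exactly two strand ends are attached to it.

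If the two strands are parallel, the hole is a *holon*. The strands then leave it in opposite directions, displaced sideways by one lattice spacing. If they are perpendicular, the hole is a *corner*. At a corner the two diagonal neighbors lying in those plaquettes have equal signs, so one diagonal triple centered on the hole has $B=1$. With $N_c$ the number of corners, (8) gives

$$
H_z\ge E_0+\alpha F+\Delta D+\tfrac12J_4N_c . \tag{9}
$$

A *wall* is a maximal chain of strands joined at holons. Every wall bond and every holon belongs to exactly one wall. If a wall has $m$ wall bonds and $p$ holons, its length is $\ell=m+p$. A vertical wall advances by one row at each wall bond or holon, and $\sigma$ changes sign across it in each row. A closed wall therefore has $\ell\ge L$. Since every strand contains a wall bond, it also has $m\ge L/2$.

It is convenient to credit each end of a wall with half a hole. Put $q=p+1$ for an open wall, $q=p$ for a closed one, and

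$$
x_w=\pi q_w/m_w\in[0,\pi] .
$$

Let $N_u$ be the number of holes that are not sound. Each lies in a defect, so $N_u\le4D$. We also have

$$
\Big|\sum_wq_w-N\Big|=|M-N_c-N_u|\le4D . \tag{10}
$$

To see this, count $M$ as half the number of wall ends. A corner carries two ends and contributes zero to $M-N_c-N_u$. An unsound hole carries at most four, and contributes at most 1 in magnitude. A defective plaquette contributes half its number of wall bonds. Assign each unsound hole to one defect containing it. No defect is then charged more than 4, which proves (10).

Next consider the dynamics. Each off-diagonal matrix element of $H$ is a move on one bond, either a hop or a spin exchange. Call the move *free* if every cell containing a site of the bond is sound both before and after it.

*No spin exchange is free.* Suppose one were, on the bond from $(0,0)$ to $b=(0,1)$. It reverses $\sigma_b$. None of the other three neighbors of $b$ can be empty, since the triple centered there and containing $b$ could not be sound for both values of $\sigma_b$. Two of these neighbors then have the same sign, and for one value of $\sigma_b$ both are joined to $b$ by wall bonds. The plaquette or triple containing these two bonds is a defect.

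*A free hop moves a holon one step along its wall.* By symmetry we may let the hole move from $(0,0)$ to $(0,1)$, with $\sigma(0,1)=\sigma(-1,0)=+$ beforehand. The electron changes sublattice, so afterwards $\sigma(0,0)=-$. In columns $-1,0,1$ and rows $2,1,0,-1$, the move must be

$$
\begin{matrix}+&+&-\\+&+&-\\+&0&-\\+&-&-\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}+&+&-\\+&0&-\\+&-&-\\+&-&-\end{matrix} \tag{11}
$$

Indeed, soundness of the initial hole fixes the sites $(1,0)$, $(0,-1)$, $(-1,1)$ and $(1,-1)$. Soundness of the final hole then fixes $(1,1)$, $(0,2)$ and $(-1,2)$. The last two sites are fixed by the upper right plaquette before the hop and the lower left plaquette after it.

In (11) one strand gains a bond, and the next loses one without disappearing. No cell changes between sound and defective, and no other hole touches the six plaquettes shown. Every wall therefore keeps its values of $m$ and $p$, and stays open or closed.

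Label the holons on a wall by the number $z_a$ of wall bonds preceding them. The $z_a$ are strictly increasing, and a free hop changes one of them by $\pm1$. This is the familiar reduction of hard rods to free fermions [19].

For an open wall, $1\le z_a\le m-1$. Let $\Phi_w$ be the ground state of $p$ spinless fermions on that chain, which is strictly positive on ordered coordinates. For a closed wall let $\Phi_w=\prod_{a<b}\sin[\pi(z_b-z_a)/m]$, the Slater determinant of $p$ momenta spaced by $2\pi/m$ and centered on zero. Neither function depends on the direction of traversal, and the second does not depend on the starting point.

The sum of $\Phi_w$ over all steps that leave every strand nonempty is $\lambda_w\Phi_w$, where

$$
\begin{aligned}
\text{open:}\quad\lambda_w&=2\sum_{k=1}^{p}\cos\frac{\pi k}{m}
=\cot\frac{\pi}{2m}\,\sin x_w-1-\cos x_w
\le\frac{2m}{\pi}\sin x_w-(1+\cos x_w),\\
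\text{closed:}\quad\lambda_w&=\frac{2\sin x_w}{\sin(\pi/m)}
\le\frac{2m}{\pi}\sin x_w+\frac{2\pi^2p}{L^2}.
\end{aligned}\tag{12}
$$

The last step uses $1/\sin\theta\le1/\theta+\theta/4$ for $0<\theta\le1$, together with $\sin x_w\le\pi p/m$ and $m\ge L/2$.

In two dimensions some of these steps are obstructed by other walls or by defects, and there are fermion signs. Neither spoils the bound. Put $\Phi(\sigma)=\prod_w\Phi_w>0$, and let $\psi(\sigma)$ be the amplitudes of any normalized state. For each pair of configurations joined by a free hop,

$$
2|\psi(\sigma)\psi(\sigma')|\le|\psi(\sigma)|^2\frac{\Phi(\sigma')}{\Phi(\sigma)}+|\psi(\sigma')|^2\frac{\Phi(\sigma)}{\Phi(\sigma')} .
$$

The free hops out of $\sigma$ are a subset of the steps counted in (12). The free hops therefore contribute at least $-t\langle\sum_w\lambda_w\rangle$ to the energy.

For any other move, of amplitude $u=t$ or $|J_\perp|/2$, one of the two configurations has a defect touching the bond. Call that one $\sigma$, and use

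$$
2u|\psi(\sigma)\psi(\sigma')|\le\frac{\Delta}{24}|\psi(\sigma)|^2+\frac{24u^2}{\Delta}|\psi(\sigma')|^2 .
$$

A cell touches at most 12 bonds, and a configuration has at most one move on each bond. The first terms thus add up to at most $\Delta\langle D\rangle/2$. A configuration has at most $4N$ hops and $2L^2$ exchanges, so the second terms add up to at most

$$
\mathcal R=\frac{96t^2N+12J_\perp^2L^2}{\Delta}=\eta\,tN+o(N).
$$

Together with (9), this shows that

$$
\langle H\rangle\ge E_0+\Big\langle\sum_w(\alpha m_w-t\lambda_w)+\tfrac12\Delta D+\tfrac12J_4N_c\Big\rangle-\mathcal R . \tag{13}
$$

The function (1) now appears. Define

$$
\varphi(x)=r-\sin x-x\,h(x_*),
$$

which is nonnegative on $[0,\pi]$ and vanishes only at $x_*$. Then

$$
\alpha m_w-\frac{2tm_w}{\pi}\sin x_w=\mu q_w+\frac{2t}{\pi}m_w\varphi(x_w).
$$

Insert this and (12) into (13). Since $|\mu|\le\max(2t,\alpha)\le\Delta/16$, (10) shows that replacing $\sum_w q_w$ by $N$ costs at most $\Delta D/4$. We obtain, for every state with $N$ holes,

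$$
\langle H\rangle\ge E_0+\mu N+\langle Q\rangle-\mathcal R-2\pi^2t, \tag{14}
$$

$$
Q=\frac{\Delta}{4}D+\frac{J_4}{2}N_c+\frac{2t}{\pi}\sum_wm_w\varphi(x_w)+t\sum_{w\ \rm open}(1+\cos x_w).
$$

Every term of $Q$ is nonnegative, so this proves the lower bound in (5). The derivation holds at any doping, provided $\max(2t,\alpha)\le\Delta/16$.

For the upper bound we use walls one site thick, as in [5]. Let $p_0$ be the largest even integer not exceeding $\nu_*L$, and $K$ the smallest even integer not less than $N/p_0$. Since $\delta<\nu_*/3$, we have $3K\le L$ for large $L$. Single out the columns $0,3,\dots,3(K-1)$. Fill the regions between them with $\sigma=+$ and $\sigma=-$ alternately.

Put $p_0$ holes in each of the first $K-2$ special columns. Divide the rest between the last two, in even numbers not exceeding $p_0$. In each special column fix $\sigma=+$ in row 0, forbid adjacent holes, and let $\sigma$ reverse at each hole and nowhere else. The hole positions then determine the configuration.

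Every plaquette of such a configuration is sound, since it has at most one hole and one of its vertical sides is uniform. A horizontal or diagonal triple reads $(s,s,*)$, $(*,s,s)$ or $(s,*,-s)$, where $*$ is arbitrary. A vertical triple has one of these forms or reads $(0,s,0)$. All have $B=0$. Hence $H_z=E_0+\alpha F$, and a column with $p$ holes contributes $m=L-p$ to $F$.

Restrict $H$ to the span of these configurations. The exchange $H_\perp$ has no matrix elements there, because it moves no hole. If the sites are ordered column by column, every surviving hop has matrix element $-t$. Each special column is therefore a chain of $m$ sites with $p$ free fermions. By the first line of (12), with $m+1$ in place of $m$, its lowest energy is

$$
\alpha m-2t\sum_{k=1}^p\cos\frac{\pi k}{m+1}
=\mu p+\frac{2t}{\pi}m\,\varphi\Big(\frac{\pi p}{m}\Big)+O(1).
$$

For $p=p_0$ we have $\pi p/m=x_*+O(1/L)$, so the excess over $\mu p$ is $O(1)$. For the last two columns it is $O(L)$. Thus $E\le E_0+\mu N+O(L)$, which completes the proof of (5).

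Comparing with (14), we find that every ground state has

$$
\langle Q\rangle\le\eta\,tN+o(N). \tag{15}
$$

The statements about walls follow from this. First, $N_u\le4D\le16Q/\Delta\le Q/t$. If $r<\pi$, the continuous function $\frac2\pi\varphi(x)+1+\cos x$ has no zero on $[0,\pi]$. Each open wall then contributes at least a fixed multiple of $t$ to $Q$, and counting ends gives $N_c\le M$. If instead $J_4\ge t$, then $N_c\le2Q/t$, and $M\le N_c+8D$ by (10). Since $N-\sum_wp_w=N_c+N_u$, both cases give (6).

The zero of $\varphi$ at $x_*$ has order 2 for $r<\pi$, because $\varphi''(x_*)=\sin x_*>0$. For $r\ge\pi$ we have $\varphi(\pi-y)=ry/\pi-\sin y$, so the order is 3 at $r=\pi$ and 1 beyond. In all cases $|x-x_*|^{1/\gamma}\le c\,\varphi(x)$, with $c=1$ for $r\ge2\pi$.

Also, $\varphi(x)+x$ has a positive minimum, and $\sum_wm_wx_w\le\pi(N+4D)$ by (10). So (15) gives $\langle F\rangle\le cN$. Hölder's inequality now yields

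$$
\Big\langle\sum_wm_w|x_w-x_*|\Big\rangle
\le\langle F\rangle^{1-\gamma}\Big\langle\sum_wm_w|x_w-x_*|^{1/\gamma}\Big\rangle^\gamma
\le c\,\eta^\gamma N+o(N).
$$

Finally,

$$
|p_w-\nu_*\ell_w|=\frac{|\pi p_w-x_*m_w|}{\pi+x_*}\le\frac{m_w}{\pi}|x_w-x_*|+(q_w-p_w).
$$

The last term sums to $M$, and (7) follows.

The price of this control is a restricted range of parameters. We need an easy axis, exchange frustrated nearly to the limit of Néel order, and $t\ll\Delta$; the constants in (3) are crude. The ratio of $t$ to the wall tension is arbitrary, but nothing is proved for the isotropic $t$–$J$ or Hubbard model at cuprate parameters. The locking at $\nu=1/2$ is established only to within the error in (7). We have not proved equal spacing of the walls, or true long-range order.

Some further consequences follow quickly. First, nearby walls are parallel. Draw each wall as the broken line through its holons and the midpoints of its bonds. Its slope relative to its axis is at most $1/2$. Distinct walls never meet, since each segment lies in a sound plaquette and no sound plaquette contains two.

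Suppose that holons on a vertical and a horizontal wall differ by at most an integer $R\ge1$ in each coordinate, and that each wall continues for $2R$ steps on both sides of its holon. Put the first holon at the origin, and write the walls as graphs $i_1=X(i_2)$ and $i_2=Y(i_1)$. Then $Y\circ X$ maps $[-2R,2R]$ into itself, and a fixed point would be a crossing. So one of the two holons is among the at most $4RM$ holons near an end. By (6), the expected number of such misaligned pairs is at most

$$
4R(2R+1)^2\langle M\rangle\le c\,R^3\eta N+o(N). \tag{16}
$$

The orientation thus persists over distances that diverge as $\eta\to0$.

Second, the holes are mobile at first order in $t$ precisely when $r<\pi$. Regard $\mu(t)=\min_x(\pi\alpha-2t\sin x)/x$ as a function of $t$ at fixed $\alpha$. The minimum is unique, so $\mu'(t)=-2\sin x_*/x_*$. Apply (14), with hopping $(1+s)t$ and $|s|\le\frac12$, to a ground state for hopping $t$. With (5) this gives

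$$
s\,\langle T\rangle/N\ge\mu((1+s)t)-\mu(t)-3\eta t-o(1).
$$

Take $s=\pm\sqrt\eta$. Letting $L\to\infty$, and then $\eta\to0$ at fixed $r$, we find

$$
\frac{\langle T\rangle}{Nt}\longrightarrow-\frac{2\sin x_*}{x_*}. \tag{17}
$$

By the optical sum rule this fixes the total conductivity weight. It does not by itself establish dc conduction.

Third, each coupling has a definite role. By (8), an isolated hole in a Néel domain costs $J_3+J_4$ more than a holon, apart from the tension and the hopping. This binds the holes to the walls. The repulsion $V$ excludes patches and thick walls, and keeps a wall bond between successive holons. That constraint is the exclusion statistics with parameter 2 mentioned in [5] as a way of phrasing the minimal wall hypothesis. It replaces $x=\pi\nu$ by $x=\pi\nu/(1-\nu)$, so the endpoint $x=\pi$, which in [5] was the empty wall, becomes the quarter-filled wall. For $r<\pi$ the last term of $Q$ shows that the motion of the holons suppresses corners by itself. The coupling $J_4$ is used only when that motion stops.

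Fourth, the conclusions are stable. Since (14) holds for all states, (6), (7) and (16) remain true, with $\eta$ doubled, in any pure or mixed state whose energy is within $\eta tN$ of $E$. This covers the ground states after adding any number-conserving perturbation of norm at most $\eta tN/2$, such as weak further-neighbor hopping. It also covers thermal states at temperatures below $\eta\delta t/\ln3$, since the entropy is at most $L^2\ln3$.

Although the model is not a realistic one for the cuprates, its wall density behaves like theirs. By (6) and (7), the wall length per site is $\delta/\nu_*$ to leading order. For $\alpha\ge2t$ and any $\delta<1/6$, the mean spacing is therefore $1/(2\delta)$, whatever the precise couplings. This is the relation inferred from neutron scattering at low doping [2], and it gives four lattice spacings at $\delta=1/8$ [1].

Increasing $t$, for instance by pressure as suggested in [5], leaves the leading-order filling unchanged until $2t=\alpha$. Just beyond that point (4) gives

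$$
\frac12-\nu_*\simeq\frac{1}{4\pi}\sqrt{2\Big(1-\frac{\alpha}{2t}\Big)} .
$$

The hole filling then passes through $1/3$ at $r=1$, and behaves as $(3r)^{1/3}/\pi$ for small $r$.

**References**

[1] J. M. Tranquada *et al.*, Nature **375**, 561 (1995).

[2] K. Yamada *et al.*, Phys. Rev. B **57**, 6165 (1998).

[3] D. Poilblanc and T. M. Rice, Phys. Rev. B **39**, 9749 (1989); H. J. Schulz, J. Physique **50**, 2833 (1989); J. Zaanen and O. Gunnarsson, Phys. Rev. B **40**, 7391 (1989).

[4] C. Nayak and F. Wilczek, Int. J. Mod. Phys. B **10**, 2125 (1996).

[5] C. Nayak and F. Wilczek, *Populated Domain Walls*, Phys. Rev. Lett. **78**, 2465 (1997), cond-mat/9609094.

[6] S. R. White and D. J. Scalapino, cond-mat/9705128; Phys. Rev. Lett. **81**, 3227 (1998).

[7] H. Xu *et al.*, Science **384**, eadh7691 (2024).

[8] U. A. Diaz-Reynoso and F. Mireles, arXiv:2609.19490.

[9] H. Shang and J. Yang, arXiv:2611.16430.

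[10] A. L. Chernyshev, A. H. Castro Neto and A. R. Bishop, Phys. Rev. Lett. **84**, 4922 (2000), cond-mat/9909128.

[11] J.-L. Wang, S.-J. Hu and X.-F. Zhang, arXiv:2406.01980; arXiv:2507.18892.

[12] F. Mila, Phys. Rev. B **49**, 14047 (1994); C. L. Henley and N.-G. Zhang, cond-mat/0001411; N. G. Zhang and C. L. Henley, cond-mat/0206421.

[13] A. Giuliani and R. Seiringer, Commun. Math. Phys. **347**, 983 (2016); V. Derzhko and J. Jędrzejewski, cond-mat/0409044.

[14] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[15] O. Tchernyshyov and L. P. Pryadko, cond-mat/9907472; Phys. Rev. B **61**, 12503 (2000), cond-mat/0001068.

[16] L. P. Pryadko, S. A. Kivelson, V. J. Emery, Y. B. Bazaliy and E. A. Demler, Phys. Rev. B **60**, 7541 (1999).

[17] M. E. Fisher and W. Selke, Phys. Rev. Lett. **44**, 1502 (1980); D. P. Landau and K. Binder, Phys. Rev. B **31**, 5946 (1985).

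[18] W. Holsztynski and J. Slawny, Commun. Math. Phys. **61**, 177 (1978).

[19] G. Gómez-Santos, Phys. Rev. Lett. **70**, 3780 (1993).
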